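# Identification of quantum linear systems with mixed inputs and hidden channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study what the stationary output of a quantum linear system reveals when the input is a mixed Gaussian state, or when some channels are hidden from the observer. We ask: (1) How many modes and hidden channels are needed to produce a given power spectrum? (2) When does the spectrum single out one system?

If all channels are monitored, we show that for every Gaussian white input, pure or mixed, the spectrum of a globally minimal system determines its transfer function up to a static symmetry of the input. This extends results of Levitt, Guţă and Nurdin for pure inputs. If hidden channels are allowed, we find the least number of modes and the least number of hidden channels for every rational spectrum, and give a necessary and sufficient condition for identifiability. A generic system with $n$ modes, $m$ monitored channels and $\ell$ hidden vacuum channels is identifiable exactly when $\ell<m$ or $2n\le m$.

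## I. Introduction

Optical, optomechanical and superconducting quantum devices are operated through the fields that enter and leave them. Many are well described as *quantum linear systems* (QLSs), for which there is an extensive theory of filtering, feedback and network synthesis [1, 2]. Using this theory requires the parameters of the device, and system identification asks how much can be learned about them from the output [3].

There are two standard experiments. In the first, the system is driven by time-dependent signals and one obtains its *transfer function*. This fixes a minimal system up to a change of system coordinates, as shown by Guţă and Yamamoto [4] for passive systems and by Levitt and Guţă [5] in general.

In the second, the input is stationary Gaussian noise and one obtains the output *power spectrum*. A system is *globally minimal* if no system with fewer modes has the same spectrum. Theorem 3 of [5] states that the spectrum determines the transfer function of a generic, globally minimal, single-input-single-output system. Levitt, Guţă and Nurdin [6] proved this for any number of channels and without genericity, and to our knowledge theirs is the strongest result so far. Both theorems assume that the input is pure and that every output is monitored. Mixed inputs and unmonitored channels are posed as open problems in [6]. Passive systems with thermal inputs are studied in Levitt's thesis [7, Sec. 6.10].

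This paper removes both assumptions. Theorem 1 covers arbitrary mixed inputs and arbitrary static scattering, with all channels monitored.

For hidden channels we attach four integers to a spectrum: the degree $d$ of its causal part, its rank $r$, the number $z$ of its zeros in the open left half plane, and the number $c$ of state variables that it forces to be classical. With $m$ monitored channels, Theorem 2 shows that the least number of hidden channels is $r-m$ and that the least number of modes is
$$n_*=\lceil (d+c)/2\rceil .$$
The two minima need not be attained together, but if the zeros are simple then one extra channel suffices to reach $n_*$. Our main identifiability result, Theorem 3, is that **the spectrum determines the globally minimal system if and only if $z=c=0$.** Theorem 4 evaluates this criterion for generic systems.

Our method adapts classical stochastic realization theory, where the models of a spectrum are the solutions of a linear matrix inequality and are organized by the spectral zeros [8–11]. The idea that tall spectral factors are generically free of zeros, and hence unique, comes from Anderson and Deistler [12].

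In quantum physics, such an inequality has been used to construct pseudomode models of a bath [13]. The closest work is that of Yuge [14], who treats scalar bath correlation functions and passive networks. He shows that the minimal networks form a convex set of dimension $z^2$, with at most $2^z$ single-channel members. There the number of modes always equals the degree. In our problem the spectrum is matrix valued, the system may be active, and the commutation matrix is an unknown which may be degenerate. The invariant $c$ and the trade-off between modes and channels arise from this degeneracy. The different problem of adding the fewest noise channels to a *given* state-space model was solved by Vuglar and Petersen [15].

Sec. II reviews QLSs. Sec. III treats mixed inputs. Sec. IV treats hidden channels, first for stationary data and then with time-dependent data added. Three longer proofs are in the appendices.

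### A. Preliminaries and notation

We write $\bar X$, $X^T$ and $X^\dagger$ for the conjugate, transpose and adjoint. Real and imaginary parts are taken entrywise. With sizes fixed by the context, let
$$J=\mathbb 1\otimes\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad E=\mathbb 1\otimes\begin{pmatrix}1\\-i\end{pmatrix}.$$
Then $EE^\dagger=\mathbb 1+iJ$, $E^\dagger E=2\cdot\mathbb 1$, $JE=-iE$ and $\ker E^T=\operatorname{range}E$. The map $B\mapsto BE$ is a bijection from real matrices with $2k$ columns to complex matrices with $k$ columns. A real square matrix $O$ is *symplectic* if $OJO^T=J$. For each unitary $U$ there is an orthogonal symplectic $O$ with $OE=EU$.

For a rational matrix $W$ put $W^\sim(s)=W(-\bar s)^\dagger$. We call $W$ *stable* if it is proper and its poles lie in the open left half plane. We freely use Lyapunov equations, the eigenvector test for controllability, and the similarity of minimal realizations [16].

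We also use Youla's theorem [17]. Let $\Psi=\Psi^\sim$ be proper, rational, of normal rank $r$, and finite and positive semidefinite on the imaginary axis. Then $\Psi=W_-W_-^\sim$ for a stable rational $W_-$ with $r$ columns which are linearly independent at every point of the open right half plane.

## II. Quantum linear systems

### A. Time-domain representation

We work with quadratures. The system variables satisfy $[\mathbf x,\mathbf x^T]=2i\Theta$. There are $m$ monitored and $\ell$ hidden channels. The $2(m+\ell)$ input quadratures $\mathbf w$ have the Ito rule $d\mathbf w\,d\mathbf w^T=F\,dt$, where $F=V+iJ\ge0$ and $V$ is real symmetric. This forces $V>0$, and the vacuum is $V=\mathbb 1$. The system and the $2m$ monitored output quadratures obey
$$d\mathbf x=A\mathbf x\,dt+B\,d\mathbf w,\qquad d\mathbf y=C\mathbf x\,dt+D\,d\mathbf w .\tag{1}$$
These equations describe the monitored part of an open system with quadratic Hamiltonian, linear coupling and static symplectic scattering exactly when $\Theta$ is invertible and [1, 2]
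$$A\Theta+\Theta A^T+BJB^T=0,\qquad \Theta C^T+BJD^T=0,\qquad DJD^T=J.\tag{2}$$

**Definition 1.** A *hybrid system* is a tuple of real matrices $(A,B,C,D,\Theta)$ satisfying (2), with $A$ Hurwitz and $\Theta$ antisymmetric. It is a *QLS with $n$ modes* if $\Theta$ is invertible of size $2n$.

**Definition 2.** A system is *equivalent* to
$$(TAT^{-1},\,TBO,\,CT^{-1},\,DO,\,T\Theta T^T)$$
for any real invertible $T$ and real $O$ with $OFO^T=F$. We also allow idle hidden channels, that is, zero columns of both $B$ and $D$, to be added or dropped.

If $\Theta=J$ in both systems then $T$ is symplectic, as in [5]. If $D=(S,0)$ is the same in both and the input is vacuum, then $O$ only mixes the hidden inputs.

### B. Frequency-domain representation

The transfer function and the power spectrum are
$$\Xi(s)=D+C(s-A)^{-1}B,\qquad \Psi=\Xi F\Xi^\sim .$$
The spectrum determines the stationary state of the monitored output, and equivalent systems have the same spectrum. The following facts are known; see [18] for part (4). We include the short proof.

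**Lemma 1.**

1. Every hybrid system satisfies $\Xi J\Xi^\sim=J$ and $(s-A)^{-1}BJ\Xi^\sim(s)=\Theta(-s-A^T)^{-1}C^T$.
2. If $\ell=0$ and $(A,B)$ is controllable, then $\Theta$ is invertible.
3. A QLS with $\ell=0$ is a minimal realization of $\Xi$, and
$$D^{-1}C=-JB^T\Theta^{-1},\qquad A-BD^{-1}C=-\Theta A^T\Theta^{-1},\qquad \det\Xi=\frac{\det(s+A)}{\det(s-A)}.\tag{3}$$
4. Every real stable square $\Xi$ with $\Xi J\Xi^\sim=J$ is the transfer function of a QLS.

*Proof.* The first equation in (2) reads $BJB^T=(s-A)\Theta+\Theta(-s-A^T)$. With $\Gamma=\Theta C^T+BJD^T$, it alone gives
$$\begin{aligned}(s-A)^{-1}BJ\Xi^\sim&=(s-A)^{-1}\Gamma+\Theta(-s-A^T)^{-1}C^T,\\ \Xi J\Xi^\sim&=DJD^T+C(s-A)^{-1}\Gamma-\Gamma^T(-s-A^T)^{-1}C^T.\end{aligned}\tag{4}$$
Setting $\Gamma=0$ proves part (1).

If $\ell=0$ then $\Xi$ is invertible, so $\xi^T\Theta=0$ implies $\xi^T(s-A)^{-1}B=0$. This proves part (2).

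The first two formulas in (3) follow from (2), and the third from the Schur determinant formula. As $A$ is Hurwitz, $\det\Xi$ has $2n$ poles, so the realization is minimal.

For part (4), take a real minimal realization and define $\Theta$ by the first equation in (2). Then (4) gives $DJD^T=J$ and $C(s-A)^{-1}\Gamma=0$. Hence $\Gamma=0$ by observability, and part (2) applies. ∎

## III. Power spectrum identification with mixed inputs

In this section $\ell=0$, the covariance $V$ is fixed, and global minimality refers to systems with this input and no hidden channels.

The matrix $\Lambda=iVJ$ is self-adjoint for the inner product $u^\dagger V^{-1}v$. Its eigenvalues are $\pm\nu$, where $\nu\ge1$ runs over the symplectic eigenvalues of $V$. Complex conjugation exchanges the eigenspaces of $\nu$ and $-\nu$.

**Theorem 1.** Consider QLSs with no hidden channels and any input covariance $V$.

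(1) The following are equivalent:

- (i) the system is globally minimal;
- (ii) $\Xi(s)v\ne0$ whenever $\operatorname{Re}s>0$ and $v$ is an eigenvector of $\Lambda$;
- (iii) the pair $(A,\,B(V+i\nu J))$ is controllable for each symplectic eigenvalue $\nu$ of $V$.

(2) Every transfer function factors as $\Xi=\Xi_0U_1\cdots U_k$. Here $\Xi_0$ belongs to a globally minimal system with $n-k$ modes and the same spectrum, and each $U_j$ belongs to a one-mode system with $U_jFU_j^\sim=F$.

(3) Two globally minimal systems have the same spectrum if and only if $\Xi_2=\Xi_1O$ for a constant symplectic $O$ with $OVO^T=V$. They are then equivalent. If $D_1=D_2$, then $\Xi_1=\Xi_2$.

*Proof.* *Equivalence of (ii) and (iii).* Let $\operatorname{Re}s>0$. The nonzero vectors in $\ker\Xi(s)$ are $v=-D^{-1}Cx$, where $x$ is an eigenvector of $A-BD^{-1}C$ with eigenvalue $s$. By (3) these are $v=JB^T\xi$ with $A^T\xi=-s\xi$, $\xi\ne0$. The equation $\Lambda v=\mu v$ then reads $\xi^TB(V+i\mu J)=0$. Now apply the eigenvector test, noting that conjugation exchanges $\pm\mu$.

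*Removing a mode.* Suppose $\Xi(s_0)v=0$ with $\operatorname{Re}s_0>0$ and $v$ an eigenvector of $\Lambda$. Let $\Pi$ be the $V^{-1}$-orthogonal projection onto $v$. Both $\Pi$ and $\bar\Pi$ commute with $\Lambda$, and $\Pi\bar\Pi=\bar\Pi\Pi=0$. Define the product of two Blaschke–Potapov factors
$$U(s)=\mathbb 1-\Pi-\bar\Pi+\frac{s-s_0}{s+\bar s_0}\,\Pi+\frac{s-\bar s_0}{s+s_0}\,\bar\Pi .$$
This function is real and stable, commutes with $\Lambda$, and satisfies $UVU^\sim=V$. Hence $UJU^\sim=J$ as well.

The poles of $U^{-1}$ cancel in $\Xi U^{-1}$, because $\Xi(s_0)\Pi=0=\Xi(\bar s_0)\bar\Pi$. By Lemma 1(4), both $U$ and $\Xi U^{-1}$ are transfer functions of QLSs. Counting the zeros of their determinants with (3) shows that they have $1$ and $n-1$ modes. Also, $\Xi U^{-1}$ has the same spectrum as $\Xi$. Thus (i) implies (ii), and iteration gives a factorization as in (2) with $\Xi_0$ satisfying (ii).

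*Uniqueness.* Let $\Xi_1,\Xi_2$ satisfy (ii) and have the same spectrum. Put $U=\Xi_1^{-1}\Xi_2$. Then $UJU^\sim=J$ and $UVU^\sim=V$. So $U$ commutes with $\Lambda$, and it is bounded on the imaginary axis and at infinity.

Suppose $U$ has a pole at $s_0$ with $\operatorname{Re}s_0>0$. The leading Laurent coefficient commutes with $\Lambda$, so its range contains an eigenvector $v$ of $\Lambda$. Since $\Xi_1U=\Xi_2$ is analytic at $s_0$, we get $\Xi_1(s_0)v=0$, contrary to (ii). Thus $U$ has no poles in the right half plane.

By symmetry, neither has $U^{-1}=VU^\sim V^{-1}$. This says that $U$ has no poles in the left half plane. So $U$ is a constant $O$.

*Conclusion.* Let $\Xi$ satisfy (ii). Any system with the same spectrum can be reduced to one satisfying (ii), which then has transfer function $\Xi O$ and so the same number of modes as $\Xi$. Hence (ii) implies (i), and (2) and the first claim of (3) follow. By Lemma 1(3), $(A_1,B_1O,C_1)$ and $(A_2,B_2,C_2)$ are related by a similarity $T$. Finally, $\Theta_2=T\Theta_1T^T$ by uniqueness in the first equation of (2). ∎

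For pure inputs only $\nu=1$ occurs, and we recover [5, Theorem 3] and the main theorem of [6]. In a basis where the input is a product of thermal states, each $U_j$ is a passive cavity coupled to channels with one common occupation number. Such cavities are therefore the only modes that the spectrum fails to detect.

## IV. Power spectrum identification with hidden channels

We now let the number of hidden channels and the state of the inputs be unknown. Any Ito matrix factors as $V+iJ=(SE)(SE)^\dagger$ with $S$ real. Replacing $(B,D)$ by $(BS,DS)$ preserves (2) and the spectrum, and turns the input into vacuum on $\operatorname{rank}(V+iJ)$ channels. So from now on $F=\mathbb 1+iJ$, and a thermal channel counts as two vacuum channels.

**Definition 3.** A QLS is *globally minimal* if no QLS with fewer modes, and any number of hidden channels, has the same spectrum. A spectrum is *identifiable* if all its globally minimal realizations are equivalent.

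### A. Invariants of the power spectrum

Call a $2m\times2m$ function $\Psi=\Psi^\sim$ *admissible* if $\Psi-iJ$ is real, rational and proper, and $\Psi$ is finite and positive semidefinite on the imaginary axis. The spectrum of a QLS is admissible by Lemma 1(1). There is a unique decomposition
$$\Psi=R+\Psi_++\Psi_+^\sim,\qquad \operatorname{Im}R=J,$$
with $R$ constant and $\Psi_+$ real, stable and strictly proper.

A *model* of $\Psi$ consists of a real realization $\Psi_+=C(s-A)^{-1}G$ with $A$ Hurwitz, together with a complex Hermitian $Q$ such that
$$\mathcal M(Q):=\begin{pmatrix}-AQ-QA^T&G-QC^T\\ G^T-CQ&R\end{pmatrix}\ge0 .\tag{5}$$
Similarities act on models in the usual way, with $Q\mapsto TQT^T$. For any Hermitian $Q$, substituting $-AQ-QA^T=(s-A)Q+Q(-s-A^T)$ gives
$$\begin{pmatrix}C(s-A)^{-1}&\mathbb 1\end{pmatrix}\mathcal M(Q)\begin{pmatrix}C(s-A)^{-1}&\mathbb 1\end{pmatrix}^{\sim}=R+C(s-A)^{-1}G+G^T(-s-A^T)^{-1}C^T.\tag{6}$$

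**Lemma 2.** Every hybrid system with spectrum $\Psi$ defines a model with $\operatorname{Im}Q=\Theta$ and $\operatorname{rank}\mathcal M(Q)\le m+\ell$. Every model arises from a hybrid system with $m+\ell=\operatorname{rank}\mathcal M(Q)$, in which $(A,B)$ is controllable if $(A,G)$ is. Two systems are equivalent if and only if their models are similar.

*Proof.* Given a system, let $Q$ solve $AQ+QA^T+BFB^T=0$ and put $G=QC^T+BFD^T$. By (2), $\operatorname{Im}Q=\Theta$ and $G$ is real. With $R=DFD^T$ we have
$$\mathcal M(Q)=LL^\dagger,\qquad L=\begin{pmatrix}B\\D\end{pmatrix}E,\tag{7}$$
and (6) shows that this is a model of $\Psi$.

Conversely, factor $\mathcal M(Q)=LL^\dagger$ with $\operatorname{rank}\mathcal M(Q)$ columns and define real $B,D$ by (7). The imaginary part of (7) is (2), and the spectrum is $\Psi$ by (6). The ranges of $Q$ and $B$, and hence that of $G$, lie in the controllable subspace of $(A,B)$.

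Finally, after padding with zero columns, two factors $L$ of the same matrix differ by a unitary. This corresponds to a matrix $O$ as in Definition 2. ∎

Fix a real *minimal* realization $(A,G,C)$ of $\Psi_+$, and let $\mathcal Q$ be the convex set of solutions of (5). Define:

- $d$, the dimension of this realization;
- $r$, the normal rank of $\Psi$;
- $z$, the number of Smith–McMillan zeros of $\Psi$ in the open left half plane, counted with multiplicity.

We say that the zeros are *simple* if these $z$ zeros are distinct. If $r=2m$, they are the left half plane roots of the polynomial
$$\pi(s)=\det(s-A)\det(-s-A)\det\Psi(s).\tag{8}$$

The next lemma is essentially classical [9–11]. We need it for complex and singular spectra, so we prove it, together with the claim about (8), in Appendix A.

**Lemma 3.** There are $Q_-\in\mathcal Q$, a $d\times z$ matrix $N$ of rank $z$, and an observable pair $(K,A_z)$ with the following properties. The eigenvalues of $A_z$ are the $z$ zeros of $\Psi$. With $\mathcal R(X)=-A_zX-XA_z^\dagger-XK^\dagger KX$,
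$$\mathcal Q=\{Q_-+NXN^\dagger:\ X=X^\dagger,\ \mathcal R(X)\ge0\},\qquad \operatorname{rank}\mathcal M(Q)=r+\operatorname{rank}\mathcal R(X).$$
The set of such $X$ has nonempty interior among Hermitian matrices. The solutions of $\mathcal R(X)=0$ correspond bijectively, through their ranges, to the invariant subspaces of $A_z$.

Our fourth invariant is
$$c=d-\operatorname{rank}\begin{pmatrix}\operatorname{Im}Q_-&\operatorname{Re}N&\operatorname{Im}N\end{pmatrix}.\tag{9}$$
By Lemma 3, $c$ is the dimension of the space of real $\xi$ for which $Q\xi$ is real and the same for all $Q\in\mathcal Q$. So it depends only on $\Psi$. The variables $\xi^T\mathbf x$ commute with the whole state vector in every model of dimension $d$.

### B. Global minimality

A model of dimension $d$ need not be a QLS, because $\operatorname{Im}Q$ may be singular. The next two lemmas show that the number of modes it requires is its dimension minus $\frac12\operatorname{rank}\operatorname{Im}Q$, and that larger models never do better.

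**Lemma 4.** For every model of dimension $d'$ with matrix $Q'$ there is $Q\in\mathcal Q$ such that
$$\operatorname{rank}\mathcal M(Q)\le\operatorname{rank}\mathcal M(Q'),\qquad d-\tfrac12\operatorname{rank}\operatorname{Im}Q\le d'-\tfrac12\operatorname{rank}\operatorname{Im}Q'.$$

*Proof.* We first remove the unobservable part and then the uncontrollable part. Consider one such step, which takes a model $(A,G,C,Q)$ to $(A_1,G_1,C_1,Q_1)$ and removes $k$ variables. We find a complex matrix $T=(\mathbb 1,\,-Y)$ such that
$$\mathcal M_1(Q_1)=(T\oplus\mathbb 1)\,\mathcal M(Q)\,(T\oplus\mathbb 1)^\dagger,\qquad \operatorname{Im}Q_1=T(\operatorname{Im}Q)T^T.\tag{10}$$
Then $\mathcal M_1(Q_1)\ge0$ and its rank does not increase. The rank of $\operatorname{Im}Q$ drops by at most $2k$, since $\dim\ker T=k$. So (10) proves the lemma.

For the unobservable part, choose a real basis with $A=\left(\begin{smallmatrix}A_1&0\\ *&*\end{smallmatrix}\right)$ and $C=(C_1,0)$. Then (10) holds with $Y=0$ and $Q_1=Q_{11}$.

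For the uncontrollable part, choose a real basis with $A=\left(\begin{smallmatrix}A_1&*\\0&*\end{smallmatrix}\right)$ and $G=\left(\begin{smallmatrix}G_1\\0\end{smallmatrix}\right)$. This step preserves observability. We have $Q\ge0$ by (5), since $A$ is Hurwitz. So there is $Y$ with $YQ_{22}=Q_{12}$. Put $Q_1=Q_{11}-YQ_{21}$. Then
$$TQ=(Q_1,\,0),\qquad QT^\dagger=\begin{pmatrix}Q_1\\0\end{pmatrix},$$
which gives the first identity in (10). These formulas also give $TQT^T=Q_1$ and $T\bar QT^T=\bar Q_1$. Subtracting gives the second identity. ∎

Embedding classical variables in a quantum system by adjoining conjugate variables is an idea from [1]. Here we must do so while preserving stability and without adding channels.

**Lemma 5.** Consider a hybrid system of dimension $d$ with $(A,B)$ controllable and $\Theta$ singular. There is a QLS with the same transfer function and $d-\frac12\operatorname{rank}\Theta$ modes, whose output matrix is $(C,0)$. For all but finitely many $\gamma>0$, it can be chosen to have $-\gamma$ as an eigenvalue of its drift matrix.

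*Proof.* Take a real $\xi\ne0$ in $\ker\Theta$ and put $h(s)=\xi^T(s-A)^{-1}B$. Then $h\not\equiv0$ by controllability, and $hJ\Xi^\sim=0$ by Lemma 1(1). Therefore $\Pi=\mathbb 1-J\Xi^\sim J^{-1}\Xi$ satisfies $\Xi\Pi=0$ and $h\Pi=h$.

Choose $\gamma>0$ with $h(\gamma)\neq0$ and $-\gamma\notin\operatorname{Spec}(A)$. Define the real vectors
$$u=\Pi(\gamma)h(\gamma)^T,\qquad b=J^{-1}u,\qquad \eta=(\gamma-A)^{-1}Bu.$$
They satisfy
$$(A-\gamma)\eta+BJb=0,\qquad C\eta+DJb=\Xi(\gamma)u=0,\qquad \xi^T\eta=\|h(\gamma)\|^2>0.\tag{11}$$
Adjoin one variable by setting
$$\tilde A=\begin{pmatrix}A&0\\0&-\gamma\end{pmatrix},\quad \tilde B=\begin{pmatrix}B\\b^T\end{pmatrix},\quad \tilde C=(C,0),\quad \tilde\Theta=\begin{pmatrix}\Theta&\eta\\-\eta^T&0\end{pmatrix}.$$
The new entries of (2) are the first two equations of (11). The transfer function is unchanged and $\tilde A$ is Hurwitz. The pair $(\tilde A,\tilde B)$ is controllable because $b\ne0$ and $-\gamma\notin\operatorname{Spec}(A)$.

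The last relation in (11) shows that $\eta\notin\operatorname{range}\Theta$. Hence $\operatorname{rank}\tilde\Theta=\operatorname{rank}\Theta+2$, and the kernel has lost one dimension. After $d-\operatorname{rank}\Theta$ steps we reach a QLS of dimension $2d-\operatorname{rank}\Theta$. ∎

**Theorem 2.** Let $\Psi$ be admissible.

(1) It is the spectrum of a QLS with $\ell$ hidden channels if and only if $\ell\ge r-m$. The least number of modes of such a system is
$$n(\ell)=d-\tfrac12\max\{\operatorname{rank}\operatorname{Im}Q:\ Q\in\mathcal Q,\ \operatorname{rank}\mathcal M(Q)\le m+\ell\}.$$

(2) A globally minimal realization has $n_*=\lceil(d+c)/2\rceil$ modes.

(3) If the zeros are simple, then $n(\ell)=n_*$ for every $\ell>r-m$.

*Proof.* (1) By Lemma 3 the least rank of $\mathcal M(Q)$ on $\mathcal Q$ is $r$. Lemmas 2 and 4 give the lower bounds on $\ell$ and on the number of modes. Lemmas 2 and 5 show that they are attained.

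(2) Put $\Theta(X)=\operatorname{Im}(Q_-+NXN^\dagger)$. Its largest rank over all Hermitian $X$ is attained off the zero set of a nonzero polynomial. The set $\{\mathcal R(X)\ge0\}$ is convex with nonempty interior, so this rank is attained on a dense, relatively open subset of it. We show that it equals $2\lfloor(d-c)/2\rfloor$; then (2) follows from (1).

Let $\mathcal S\subset\mathbb R^d$ be the column space of the matrix in (9), so that $\dim\mathcal S=d-c$. For every $X$, the space $\mathcal S$ is spanned by the columns of $\Theta(X)$, $\operatorname{Re}N$ and $\operatorname{Im}N$. In particular the rank of $\Theta(X)$, which is even, is at most $2\lfloor(d-c)/2\rfloor$.

Suppose that $\mathcal S/\operatorname{range}\Theta(X)$ has dimension at least two. Let $\mathcal N$ be the image of $\operatorname{range}N$ in the complexification of this quotient. The real and imaginary parts of the elements of $\mathcal N$ span the quotient.

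We claim that some element of $\mathcal N$ has independent real and imaginary parts. Otherwise every element is a multiple of a real vector. Then $\mathcal N$ contains two independent real vectors $e_1,e_2$, and hence $e_1+ie_2$, which is a contradiction.

So there is $v=Ny$ with $\operatorname{Re}v$ and $\operatorname{Im}v$ independent modulo $\operatorname{range}\Theta(X)$. The matrix
$$\Theta(X+yy^\dagger)=\Theta(X)+\operatorname{Im}v\,\operatorname{Re}v^T-\operatorname{Re}v\,\operatorname{Im}v^T$$
has rank larger by two. Thus the largest rank is at least $d-c-1$, as required.

Part (3) is proved in Appendix B. ∎

**Example 1.** Consider vacuum with classical noise added to one quadrature,
$$\Psi=\operatorname{diag}(1+ff^\sim,\,1)+iJ.$$
Here $f\neq0$ is a real, stable, strictly proper scalar function of degree $d$ with $z$ finite zeros, all in the open left half plane. We have $r=2$, and we may take $W_-=(E,\,e_1f)$ with $e_1=(1,0)^T$. The construction in Appendix A gives real $Q_-$, $N$, $K$ and $A_z$. Hence
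$$c=d-z,\qquad n_*=d-\lfloor z/2\rfloor .$$
For $f=(s+1)^{-d}$ one needs $d$ modes, twice the count suggested by the degree.

If the zeros are real and simple, every solution of $\mathcal R(X)=0$ is real. Then $n(1)=d$, whereas $n(2)=d-\lfloor z/2\rfloor$. So the extra channel in Theorem 2(3) cannot be omitted, and it can nearly halve the number of modes.

### C. Power spectrum identifiability result

**Theorem 3.** Let $\Psi$ be admissible and $\ell\ge r-m$. Consider the equivalence classes of its realizations with $n(\ell)$ modes and at most $\ell$ hidden channels.

(1) If $2n(\ell)=d$, these classes are in bijection with
$$\{Q\in\mathcal Q:\ \det\operatorname{Im}Q\ne0,\ \operatorname{rank}\mathcal M(Q)\le m+\ell\}.$$
With no bound on $\ell$, this is a dense, relatively open subset of a convex set of real dimension $z^2$. If the zeros are simple, it has at most $2^z$ elements for $\ell=r-m$, and uncountably many for $\ell>r-m$ when $z>0$.

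(2) If $2n(\ell)>d$, there are uncountably many classes.

(3) $\Psi$ is identifiable if and only if $z=0$ and $c=0$.

*Proof.* (1) The model of a QLS with $2n=d$ is a minimal realization of $\Psi_+$. So exactly one similarity takes it to the fixed triple $(A,G,C)$, and Lemma 2 gives the bijection. The dimension comes from Lemma 3, and density from the proof of Theorem 2(2). If the zeros are simple, $A_z$ has $2^z$ invariant subspaces. The last claim is proved in Appendix B.

(2) An optimal $Q$ in Theorem 2(1) has singular imaginary part. By Lemma 5, all but finitely many $\gamma>0$ occur as decay rates of optimal realizations. Each class has only finitely many decay rates.

(3) If $z=c=0$, then $\mathcal Q=\{Q_-\}$ and $\operatorname{Im}Q_-$ is invertible, so (1) gives a single class. If $c>0$, then $2n_*>d$ and (2) applies. If $z>0$, either (1) or (2) gives uncountably many classes. ∎

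The proofs are constructive. One computes a minimal realization of $\Psi_+$, chooses $Q$ using Lemma 3, factors $\mathcal M(Q)$ as in (7), and applies Lemma 5 if $\operatorname{Im}Q$ is singular.

**Corollary 1.** Let a system with pure input and no hidden channels be globally minimal in the sense of Sec. III. Then $d=2n$ and its spectrum is identifiable in the sense of Definition 3.

*Proof.* Here $r=m$, so $Q_-$ gives a hybrid system with $\ell=0$ and $(A,B)$ controllable. By Lemma 1(2), $\operatorname{Im}Q_-$ is invertible. Hence $c=0$ and $n=n(0)=d/2$.

Equation (A1) of Appendix A, with $B_-=BE$ and $D_-=DE$, gives $(A-BD^{-1}C)N=NA_z$. By (3), the eigenvalues of $A-BD^{-1}C$ lie in the right half plane, while $A_z$ is Hurwitz. So $z=0$. ∎

Thus the uniqueness proved in [5, 6] persists when competing systems may have arbitrary hidden noise.

**Remark 1.** This fails for the systems of Theorem 1 when $V+iJ>0$. Then $\det\Psi$ is a nonzero constant, so $z=d$ by (8). Unless $\Psi$ is constant, uniqueness in that case depends on knowing that there are no hidden channels.

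**Example 2.** Consider a degenerate parametric amplifier with a monitored vacuum port of rate $\kappa_1>0$, and a loss port of rate $\kappa_2>0$ with thermal covariance $\nu\mathbb 1$. Put $\kappa=\kappa_1+\kappa_2$ and $\tau=(\nu-1)\kappa_2$. The drift is $A=-\operatorname{diag}(\alpha,\beta)$, with $\alpha=\kappa/2-\epsilon$, $\beta=\kappa/2+\epsilon$ and $0<\epsilon<\kappa/2$. One finds
$$\Psi(i\omega)=\mathbb 1+iJ+\operatorname{diag}\left(\frac{\kappa_1(\tau+2\epsilon)}{\omega^2+\alpha^2},\ \frac{\kappa_1(\tau-2\epsilon)}{\omega^2+\beta^2}\right).$$
For $\tau\ne2\epsilon$ we have $d=2$ and
$$\pi(i\omega)=\kappa_1\tau\,(2\omega^2+\alpha^2+\beta^2+\kappa_1\tau)+4\epsilon^2\kappa_1\kappa_2 .$$
At zero temperature $\tau=0$, so $z=0$ and the amplifier is identifiable. At positive temperature $z=1$, and a one-parameter family of inequivalent one-mode systems has the same output.

### D. Generic systems

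Fix $n,m\ge1$ and $\ell\ge0$, and take $\Theta=J$ and $D=(\mathbb 1,0)$. The solutions of (2) are parametrized by a real matrix $B=(B_1,B_2)$ and a real symmetric Hamiltonian matrix $\Omega$:
$$A=J\Omega-\tfrac12BJB^TJ^{-1},\qquad C=-JB_1^TJ^{-1}.\tag{12}$$
The parameters with $A$ Hurwitz form a nonempty open set. A property is *generic* if it holds on this set outside the zero set of a nonzero polynomial.

**Theorem 4.** A generic system is globally minimal, with $d=2n$. Moreover:

1. If $\ell<m$ or $2n\le m$, its spectrum is identifiable.
2. If $\ell\ge m$ and $2n>m$, then $z=2n-m$, and the classes of globally minimal realizations form a family of dimension $(2n-m)^2$. Those with at most $\ell$ hidden channels number at most $2^{2n-m}$ if $\ell=m$, and are uncountable if $\ell>m$.

The proof is in Appendix C. For systems with more than $m/2$ modes, generic identifiability is lost exactly when half of the channels are hidden.

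### E. Time-dependent data and entangled inputs

Let $D=(\mathbb 1,0)$, and suppose that the monitored inputs can also be driven. Then the observer knows both $\Psi$ and $\Xi_1=\mathbb 1+C(s-A)^{-1}B_1$.

Following [5, Sec. V C], entangle each monitored input with an ancillary channel which bypasses the system and is also monitored. Use two-mode squeezing $S$ with local covariance $\nu\mathbb 1$, $\nu>1$. With $\Sigma=\mathbb 1\otimes\operatorname{diag}(1,-1)$, the joint spectrum is
$$\hat\Psi=\begin{pmatrix}\Psi+(\nu-1)\Xi_1\Xi_1^\sim&\sqrt{\nu^2-1}\;\Xi_1\Sigma\\ \sqrt{\nu^2-1}\;\Sigma\,\Xi_1^\sim&\nu\mathbb 1+iJ\end{pmatrix}.$$
It carries the same information as the pair $(\Xi_1,\Psi)$.

**Corollary 2.** Theorems 2 and 3 hold for the systems with a prescribed pair $(\Xi_1,\Psi)$, if $\mathcal Q,d,r,z,c$ are computed from $\hat\Psi$ and $m$ is replaced by $2m$.

*Proof.* Each such system, together with the ancilla, realizes $\hat\Psi$. It remains to check that the realizations of $\hat\Psi$ constructed in Theorems 2 and 3 have this form.

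The ancilla rows of $\hat\Psi$ have no poles in the left half plane. So the ancilla rows of the output matrix vanish in a minimal realization of $\hat\Psi_+$, and Lemma 5 preserves this. Since $\hat\Psi(\infty)=SFS^T$, an equivalence brings the feedthrough matrix to $(S,0)$. The second equation of (2) then shows that the ancilla input does not drive the system. Equivalences preserving $(S,0)$ mix only the hidden inputs, so the two notions of equivalence agree. ∎

## V. Conclusion

When all channels are monitored, the power spectrum identifies a globally minimal QLS for every Gaussian white input. When channels may be hidden, a spectrum needs $\lceil(d+c)/2\rceil$ modes and $r-m$ hidden channels, and it is identifiable precisely when $z=c=0$. The same theory covers the addition of time-dependent data.

Some questions remain open. When $2n_*>d$ we have shown that there are uncountably many globally minimal systems, but we have not parametrized them all. For repeated zeros, we do not know in closed form how many channels are needed to reach $n_*$ modes. Sec. IV does not exploit prior knowledge of a mixed input state or of a passive coupling, which could shrink the set $\mathcal Q$. Finally, all our results concern exactly known spectra, and the precision attainable from a finite record remains to be studied.

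## Appendix A: The solutions of the matrix inequality

*The solution $Q_-$.* Let $(A',B',C',D_-)$ be a minimal realization of a Youla factor $W_-$. Let $Q'$ solve $A'Q'+Q'A'^\dagger+B'B'^\dagger=0$, and put $G'=Q'C'^\dagger+B'D_-^\dagger$. Identity (6), with adjoints in place of transposes, gives $\Psi_+=C'(s-A')^{-1}G'$.

If $\xi^\dagger A'=\lambda\xi^\dagger$ with $\xi\ne0$, then $u=B'^\dagger\xi\ne0$ and $Q'\xi=(-\bar\lambda-A')^{-1}B'u$. Hence $G'^\dagger\xi=W_-(-\bar\lambda)u\ne0$. So $(A',G',C')$ is minimal, and after a similarity it equals $(A,G,C)$. We obtain $Q_-$ and $B_-$ with
$$W_-=D_-+C(s-A)^{-1}B_-,\qquad \mathcal M(Q_-)=L_-L_-^\dagger,\qquad L_-=\begin{pmatrix}B_-\\D_-\end{pmatrix}.$$

*The zero dynamics.* Let $\mathcal Z$ be the space of $x\in\mathbb C^d$ such that $C(s-A)^{-1}x=W_-(s)u_x(s)$ for some stable, strictly proper $u_x$. The function $u_x$ is unique and linear in $x$. The map $x\mapsto u_x$ is injective by observability.

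Put $\hat Kx=-\lim_{s\to\infty}su_x(s)$ and $\hat Ax=Ax+B_-\hat Kx$. Then $Cx+D_-\hat Kx=0$, and
$$C(s-A)^{-1}\hat Ax=W_-\,(su_x+\hat Kx).$$
So $\hat A$ preserves $\mathcal Z$, and $u_x=-\hat K(s-\hat A)^{-1}x$. Injectivity makes $(\hat K,\hat A)$ observable, and stability of $u_x$ then makes $\hat A$ Hurwitz. If the columns of $N$ form a basis of $\mathcal Z$, we get
$$AN+B_-K=NA_z,\qquad CN+D_-K=0.\tag{A1}$$

Thus $A_z$ is the stable part of the zero dynamics of $W_-$. For a minimal, left-invertible system, the eigenvalues of the zero dynamics are the finite Smith–McMillan zeros, with multiplicity [16, 19]. In the open left half plane $W_-^\sim$ is analytic with full row rank, so $\Psi=W_-W_-^\sim$ has the same zeros there as $W_-$.

If $r=2m$, the zero polynomial of $W_-$ is $p=\det(s-A)\det W_-$. It has no roots in the open right half plane, and $\pi=pp^\sim$. This justifies (8).

*Every solution has the stated form.* Let $Q\in\mathcal Q$ and write $\mathcal M(Q)=LL^\dagger$, with $L_1$ the top block of $L$. Put $W=(C(s-A)^{-1},\ \mathbb 1)L$. By (6), $WW^\sim=W_-W_-^\sim$. Hence $W=W_-U$, where $U=(W_-^\sim W_-)^{-1}W_-^\sim W$ satisfies $UU^\sim=\mathbb 1$. The first block column of (5) gives
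$$WL_1^\dagger=G^T-C(s-A)^{-1}Q\,(s+A^T).$$
Subtracting the same identity for $Q_-$, we find
$$C(s-A)^{-1}(Q-Q_-)=W_-\cdot(B_-^\dagger-UL_1^\dagger)(s+A^T)^{-1}.$$
The function multiplying $W_-$ is strictly proper and has no poles on the imaginary axis. It has none in the open right half plane, since there the left side is analytic and $W_-$ has independent columns. So $\operatorname{range}(Q-Q_-)\subset\mathcal Z$, that is, $Q=Q_-+NXN^\dagger$.

*The Riccati inequality.* Let $\hat N=\left(\begin{smallmatrix}N\\0\end{smallmatrix}\right)$. For any Hermitian $X$, (A1) gives
$$\mathcal M(Q_-+NXN^\dagger)=(L_-+\hat NXK^\dagger)(L_-+\hat NXK^\dagger)^\dagger+\hat N\,\mathcal R(X)\,\hat N^\dagger.\tag{A2}$$
The columns of $(L_-,\hat N)$ are independent. Indeed, suppose $B_-u=x\in\mathcal Z$ and $D_-u=0$. Then $W_-u=C(s-A)^{-1}x$, so the constant $u$ equals the strictly proper $u_x$. Hence $u=0$ and $x=0$.

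The columns of $(L_-+\hat NXK^\dagger,\hat N)$ are therefore independent too. So (A2) yields the description of $\mathcal Q$ and the rank formula.

For $\Gamma\ge0$, let $Y$ solve
$$A_z^\dagger Y+YA_z+K^\dagger K+\Gamma=0.\tag{A3}$$
Then $Y>0$ by observability, and $\mathcal R(Y^{-1})=Y^{-1}\Gamma Y^{-1}$. Taking $\Gamma>0$ gives an interior point.

If $\mathcal R(X)=0$ and $X\xi=0$, then $XA_z^\dagger\xi=0$. So $\operatorname{range}X$ is invariant under $A_z$. On this subspace the inverse of $X$ solves the restriction of (A3) with $\Gamma=0$. Conversely, this restricted equation has exactly one solution on each invariant subspace, and that solution is positive definite. ∎

## Appendix B: One additional channel suffices

Let the zeros be simple, with $z>0$. Choose the columns $v_j$ of $N$ so that $A_z=\operatorname{diag}(\lambda_j)$. Let $Y_0$ solve (A3) with $\Gamma=0$.

The Cauchy matrix $\mathcal C_{jk}=-1/(\bar\lambda_j+\lambda_k)$ is positive definite, and all its minors are nonzero by Cauchy's determinant formula. By Jacobi's complementary minor formula, all minors of $\mathcal C^{-1}$ are nonzero as well. For $a\in\mathbb C^z$ put $D_a=\operatorname{diag}(a)$ and
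$$X(a)=D_a\,(\mathcal C+D_a^\dagger Y_0D_a)^{-1}D_a^\dagger .$$
If all $a_j\ne0$, then $X(a)^{-1}$ solves (A3) with $\Gamma_{jk}=1/(\bar a_ja_k)$. So $\mathcal R(X(a))$ is positive semidefinite of rank one, and the corresponding model uses $r-m+1$ hidden channels.

Let $2k$ be the largest rank of $\Theta(X)$. Choose a principal $2k\times2k$ submatrix whose Pfaffian $f(X)$ is not identically zero. Identify antisymmetric matrices with bivectors. Then
$$\Theta(X)=\Theta(0)+\frac1{2i}\sum_{j,l}X_{jl}\,v_j\wedge\bar v_l,$$
and $f(X)$ is one coefficient of the exterior exponential of $\Theta(X)$. For index sets $I,I'$ let $v_I$ and $\bar v_{I'}$ denote the ordered wedge products. Since
$$\exp\Big(\sum_{j,l}X_{jl}\,v_j\wedge\bar v_l\Big)=\sum_{|I|=|I'|}\pm\det X_{II'}\;v_I\wedge\bar v_{I'},$$
we have $f(X)=\sum f_{II'}\det X_{II'}$, with constants $f_{II'}$ that are not all zero.

Let $q$ be the least size $|I|$ for which some $f_{II'}\ne0$, and write $a^I=\prod_{j\in I}a_j$. As $a\to0$,
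$$f(X(a))=\sum_{|I|=|I'|=q}f_{II'}\,\det(\mathcal C^{-1})_{II'}\;a^I\bar a^{I'}+O(\|a\|^{2q+2}).$$
The monomials are distinct, so the leading term is a nonzero polynomial. The real-analytic function $f(X(a))$ is therefore nonzero on a dense open set, where $\Theta(X(a))$ has the largest possible rank. This proves Theorem 2(3), the case $z=0$ being immediate.

Finally, $X(a)$ determines $\Gamma$, and so determines $a$ up to a common phase. Hence we obtain uncountably many solutions, which completes Theorem 3(1). ∎

## Appendix C: Proof of Theorem 4

By (12),
$$B':=B_2E\qquad\text{and}\qquad C':=E^TC=-i(B_1E)^TJ^{-1}$$
range independently over all complex matrices of sizes $2n\times\ell$ and $m\times2n$. We repeatedly use the scaling $B\mapsto\epsilon B$, under which $A\to J\Omega$ as $\epsilon\to0$. In the examples below, $\Omega$ is chosen so that $J\Omega$ has distinct eigenvalues.

*The degree.* Set $B_2=0$. Controllability of $(A,B_1E)$ is the nonvanishing of a polynomial in $(B_1,\Omega)$. It holds for small $\epsilon$ if no left eigenvector of $J\Omega$ annihilates $B_1E$. The Hurwitz set with $B_2=0$ is open in these parameters and contains a cascade of cavities. So some system with $B_2=0$ is both Hurwitz and controllable in this sense. By Theorem 1(1) and Corollary 1, it has $d=2n$.

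Since $G$ is a rational function of the parameters, $(A,G,C)$ is generically minimal. Then $d=2n$, and the system is globally minimal by Theorem 2. If also $z=0$, then $\mathcal Q$ is a single point with invertible imaginary part, so $c=0$. It remains to compute $z$. The case $\ell=0$ is Corollary 1.

*The case $2n\le m$.* Generically $C'$ is injective. Since $D_-D_-^\dagger=R=EE^\dagger$, we have $E^TD_-=0$. So (A1) gives $C'N=0$, and $z=0$.

*The zero polynomials.* Now let $2n>m$ and $\ell\ge1$. Put $W=\Xi E$, so that $\Psi=WW^\sim$. Consider the equations
$$(s-A)x=B_1Eu_1+B'u_2,\qquad Cx+Eu_1=0.\tag{C1}$$
They are equivalent to
$$u_1=-\tfrac12E^\dagger Cx,\qquad (s-A')x=B'u_2,\qquad C'x=0,$$
where $A'=A-\frac12B_1EE^\dagger C$. For $\ell\le m$ and a set $I$ of $\ell$ rows of $C'$, define
$$p_I(s)=\det\begin{pmatrix}s-A'&-B'\\C'_I&0\end{pmatrix}.$$
This polynomial has degree at most $2n-\ell$. Under the scaling, $\epsilon^{-2\ell}p_I$ tends to the polynomial $p_I^0$ obtained by replacing $A'$ with $J\Omega$.

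Work in an eigenbasis of $J\Omega$. Take the first $\ell-1$ columns of $B'$ and rows of $C'$ to be the first $\ell-1$ coordinate vectors. Take the last column of $B'$ to be the sum of the remaining coordinate vectors, and let the other rows of $C'$ be supported on the remaining coordinates. By partial fractions, the polynomials $p^0_{I}$ with $I=\{1,\dots,\ell-1,j\}$, $\ell\le j\le m$, can then be prescribed arbitrarily, subject to the degree bound.

*The case $\ell<m$.* Choose two of these polynomials to be coprime and of full degree. The resultant of the corresponding $p_I$ is then nonzero for small $\epsilon$, and hence generically. So (C1) has no nonzero solution for any finite $s$. It follows that $W$ is a Youla factor, and we may take $W_-=W$. An eigenvector of $A_z$ would give a nonzero solution of (C1) through (A1). Therefore $z=0$.

*The case $\ell\ge m$.* By the Cauchy–Binet formula, $\pi$ is a polynomial whose coefficients are polynomials in the parameters. Its degree is at most $4n-2m$, because $E^TW=O(1/s)$.

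Decouple all but $m$ of the hidden channels. Then $\pi$ is a nonzero constant times $pp^\sim$, where $p=p_{\{1,\dots,m\}}$. Choose $p^0$ to have $2n-m$ distinct roots in the open left half plane. For small $\epsilon$, $\pi$ then has $4n-2m$ distinct roots. Its leading coefficient and discriminant are therefore generically nonzero.

Since $\pi(i\omega)\ge0$, a simple root cannot be imaginary. Since $\pi=\pi^\sim$, half of the roots lie in the left half plane. So generically $r=2m$ and there are $z=2n-m$ simple zeros. Theorem 3(1) now gives part (2) of the theorem. ∎
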